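# Mesoscopic non-equilibrium thermodynamics of entropic barriers beyond local equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract**
Mesoscopic non-equilibrium thermodynamics yields a Fokker-Planck equation under the hypothesis of local equilibrium, but fixes neither its diffusion coefficient nor its error. For the entropic barrier of a three-dimensional tube of revolution, we bound the error of its stationary predictions without that hypothesis and without restricting the slope of the wall. We prove that the heuristic scaling law of Reguera and Rubi never overestimates the current or the entropy production. For every convex pore, its prediction lies between $\pi/4$ and $1$ times the exact value, and both constants are optimal. For an arbitrary profile, the same law applied to the best inscribed tube is correct within a factor of two. Extensions to soft confinement and to any number of eliminated coordinates are given.

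## 1. Introduction

The evolution of a small system can often be followed through one coordinate $\gamma$. Assuming local equilibrium in $\gamma$-space, Rubi [1] and Reguera, Rubi and Vilar [2] obtain the kinetic equation

$$\frac{\partial P}{\partial t}=\frac{\partial}{\partial\gamma}\left(D\frac{\partial P}{\partial\gamma}+\frac{D}{k_BT}\frac{\partial\Delta W}{\partial\gamma}P\right),\tag{1}$$

where $\Delta W$ is the minimum reversible work. The argument leaves $D$ undetermined. It also gives no measure of the error made when the eliminated coordinates are not equilibrated.

The standard test of Eq. (1) is the purely entropic barrier created by a tube of variable radius $h(x)$. The Fick-Jacobs approximation takes $D$ equal to the molecular value $D_0$, and Zwanzig [3] found the first correction in the slope. Reguera and Rubi [4] proposed the scaling law

$$D_s(x)=\frac{D_0}{\sqrt{1+h'(x)^2}},\tag{2}$$

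which Kalinay and Percus [5] recovered by summing the terms of a formal expansion that contain only $h'$. Simulations in cones support it for slopes up to about one [6]. Mangeat, Guérin and Dean [7] identified the asymptotic regimes of corrugated tubes, connected the narrow and wide limits by a Padé approximant, and showed that laws of this type can fail for rapid corrugations. The scaling law is still described as heuristic [8]. The explicit rigorous bounds known to us for a general profile go back to Rayleigh [9], and their ratio diverges as the wall steepens.

In this paper we show that Eqs. (1) and (2) obey exact two-sided inequalities whose constants do not depend on the slope. They therefore hold where the concentration is far from uniform over a section, even in the limit of a hole in a thin membrane. The tools are classical: parallel curves and prescribed level surfaces [10,11], Hadwiger's counting of normals by the Euler characteristic [12], and the estimation of capacities by isoperimetric inequalities [13]. The inequalities (7)-(10) obtained with them are, to our knowledge, new.

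## 2. Thermodynamics of an entropic barrier

Independent Brownian particles move in the tube $r<h(x)$, whose wall is reflecting. The profile $h$ is positive and locally Lipschitz. We take $\gamma=x$, so that $\Delta W=-k_BT\ln(\pi h^2)$. The arc length of the profile is $s$ and its inclination is $\alpha=\arctan h'$.

Let the sections $x=0$ and $x=L$ be held at concentrations $c_1$ and $c_2$. The exact stationary current and entropy production are

$$J=\frac{D_0(c_1-c_2)}{\mathcal R},\qquad \sigma=k_BJ\ln\frac{c_1}{c_2},\qquad \frac1{\mathcal R}=\min_\varphi\int|\nabla\varphi|^2\,dV,\tag{3}$$

with $\varphi=0$ and $\varphi=1$ on the two ends. For a periodic tube, the resistance $\mathcal R$ is defined by integrating over one period with $\varphi(x+L,\cdot)=\varphi(x,\cdot)+1$. For an infinite pore, it is the limit of the resistances of the segments $|x|\le X$.

Equation (1) gives the same expressions for $J$ and $\sigma$, with $\mathcal R$ replaced by

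$$\mathcal R_D=\int\frac{D_0\,dx}{D(x)\,\pi h^2}.\tag{4}$$

Thus $\mathcal R/\mathcal R_D$ is the ratio of the predicted to the exact current, and likewise for the entropy production, at any value of the affinity. The choices $D=D_0$ and $D=D_s$ give

$$\mathcal R_0=\int\frac{dx}{\pi h^2},\qquad \mathcal R_s[h]=\int\frac{ds}{\pi h^2}.\tag{5}$$

Rayleigh's bounds are $\mathcal R_0\le\mathcal R\le\int(1+h'^2/2)\,dx/\pi h^2$. The upper one corresponds to Zwanzig's coefficient.

Narrow pockets lengthen the wall but carry almost no current. To discount them, we define

$$\mathcal R_*=\inf_{0<u\le h}\mathcal R_s[u],\tag{6}$$

where $u$ runs over Lipschitz profiles, periodic if $h$ is. Each $u$ corresponds to using $D=D_0(u/h)^2(1+u'^2)^{-1/2}$ in Eq. (1). Clearly $\mathcal R_0\le\mathcal R_*\le\mathcal R_s$.

We will prove four statements.

**(a)** *For every tube,*

$$\mathcal R\le\int\left(1-\frac{\delta(\alpha)}6\right)\frac{ds}{\pi h^2}\le\mathcal R_s,\qquad \delta(\alpha)=2-2\cos\alpha-\alpha\sin\alpha\ge0.\tag{7}$$

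**(b)** *For every finite or periodic tube,*

$$\frac{\mathcal R_*}2\le\frac{\mathcal R_*^2}{2\mathcal R_*-\mathcal R_0}\le\mathcal R\le\mathcal R_*.\tag{8}$$

**(c)** *If $h$ is convex on the whole line and tends to infinity at both ends, then*

$$\frac\pi4\,\mathcal R_s\le\mathcal R\le\mathcal R_s,\tag{9}$$

*and neither constant can be improved.*

**(d)** *If $h$ is smooth and periodic, and the dimensionless curvature $k=h\,d\alpha/ds$ satisfies $|k|\le k_0<1$, then*

$$(1-k_0^2)\,\mathcal R_s\le\mathcal R\le\mathcal R_s.\tag{10}$$

Since $\sqrt{1+h'^2}\le1+h'^2/2$, statement (a) improves Rayleigh's upper bound for every non-cylindrical profile. Statement (c) resembles the inequality of Pólya and Schiffer [14], by which the perimeter of a plane convex set lies between $2\pi$ and $8$ times its logarithmic capacity. We do not use that result.

## 3. Bounds on the mesoscopic current

*Variational principles*

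Let $\psi(x,r)$ vanish on the axis and equal one on the wall. The field $\mathbf j=(\psi_r,-\psi_x)/2\pi r$ is divergence-free, is tangent to the wall and carries unit current. Hence $\int\mathbf j\cdot\nabla\varphi\,dV=1$, and the Schwarz inequality gives Thomson's principle

$$2\pi\mathcal R\le E[\psi]=\int\frac{|\nabla\psi|^2}{r}\,dx\,dr,\tag{11}$$

with equality for the true current.

For the opposite direction, let $\varphi=\Phi(v)$ be a function of a coordinate $v$, with $\int|\nabla\varphi|^2dV=\int G(v)\Phi'^2dv$. Minimizing over $\Phi$ in Eq. (3) gives

$$\mathcal R\ge\int\frac{dv}{G(v)}.\tag{12}$$

Equation (3) also shows that narrowing a tube increases its resistance.

It suffices to prove (a) and (b) for smooth periodic profiles. By symmetry, a finite tube has half the resistance of a period of its even periodic extension, and infinite pores are limits of finite tubes. For the upper bounds, a Lipschitz profile is approximated from inside by smooth ones whose slopes converge boundedly almost everywhere. For the lower bound in (b), we take a smooth profile between $h$ and $(1+\epsilon)h$, which changes $\mathcal R_0$ and $\mathcal R_*$ by a factor of at most $(1+\epsilon)^2$.

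For any smooth function $Q$, integration by parts over a period, with $dh=\sin\alpha\,ds$, gives

$$\int Q'(\alpha)\,k\,\frac{ds}{h^2}=\int Q(\alpha)\sin\alpha\,\frac{ds}{h^2}.\tag{13}$$

*Coordinates attached to the wall*

We give the half-plane $r>0$ the hyperbolic metric $(dx^2+dr^2)/r^2$, with area element $dA=dx\,dr/r^2$. Let $\Omega$ be the channel $0<r<h(x)$, let $K$ be the solid $r\ge h(x)$, and let $d(z)$ be the hyperbolic distance from a point $z$ to the wall.

From the wall point with arc length $s$, follow the normal geodesic that starts into the channel. After a hyperbolic length $\tau>0$, it reaches the point $Z(s,\tau)$ with coordinates

$$r=\frac{h}{\cosh\tau+\cos\alpha\sinh\tau},\qquad x=x(s)+r\sin\alpha\sinh\tau.\tag{14}$$

The hyperbolic curvature of the wall is $\kappa=\cos\alpha+k$, and the signed area element is

$$dA=Y\,\frac{ds\,d\tau}{h},\qquad Y=\cosh\tau+\kappa\sinh\tau.\tag{15}$$

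These geodesics may cross one another or re-enter the solid. To control this, let $N_z(\rho)$ be the sum of $\operatorname{sgn}Y$ over all solutions of $Z(s,\tau)=z$ with $\tau<\rho$. We claim that, for almost every $z$ and $\rho$,

$$N_z(\rho)\ge0,\qquad\text{and}\qquad N_z(\rho)\ge1\ \text{ if } z\in\Omega \text{ and } \rho>d(z).\tag{16}$$

By Sard's theorem, for almost every $z$ the distance from $z$, restricted to the wall, has only non-degenerate critical points. Finitely many of them lie below any given level. Let $K_\rho$ be the intersection of $K$ with the closed disc $B$ of centre $z$ and radius $\rho$.

We use Morse theory for manifolds with boundary [15]. At a critical point on the boundary, a sublevel set changes its homotopy type only if the gradient points into the manifold. It then acquires a cell whose dimension is the index of the restricted function.

Here these points are exactly the solutions of $Z(s,\tau)=z$. The second derivative of the distance along the wall is $Y/(h^2\sinh\tau)$ there. A solution with $Y>0$ therefore adds a component, and one with $Y<0$ attaches a one-cell. Consequently the Euler characteristic of $K_\rho$ is $N_z(\rho)$ for $z\in\Omega$. For $z$ inside $K$ it is $N_z(\rho)+1$, the extra unit coming from the centre.

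The complement of $K_\rho$ is the union of $\Omega$ and the exterior of $B$. These are connected sets that intersect, so $K_\rho$ has no holes. Its Euler characteristic is then its number of components, which is at least one when it is not empty. This proves Eq. (16).

Now let $w(\tau)=e^{-\lambda\tau}$ with $\lambda>0$. Summing over the solutions for a given $z$,

$$\sum\operatorname{sgn}(Y)\,w(\tau)=\int_0^\infty[-w'(\rho)]\,N_z(\rho)\,d\rho .$$

By Eq. (16), this is at least $w(d(z))$ in $\Omega$ and is non-negative elsewhere. The area formula, applied over one period, gives

$$\int_\Omega\frac{w(d)}{r^{\,n}}\,dA\le\int\frac{ds}{h}\int_0^\infty\frac{w(\tau)\,Y}{r^{\,n}}\,d\tau .\tag{17}$$

All sums and integrals converge absolutely, for almost every $z$, when $n\ge0$ and $\lambda>n+1$.

*The upper bound*

We choose $\psi=e^{-2d}$. It is locally Lipschitz, equals one on the wall and is $O(r^2)$ at the axis. Since $|\nabla d|=1/r$ almost everywhere, $E[\psi]=\int_\Omega4e^{-4d}r^{-1}dA$.

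The integrals of $4e^{-4\tau}$ against $\cosh^2\tau$, $\cosh\tau\sinh\tau$ and $\sinh^2\tau$ are $7/6$, $1/3$ and $1/6$. Equations (14), (15) and (17) then give

$$E[\psi]\le\int\left[\frac76+\frac23\cos\alpha+\frac16\cos^2\alpha+\frac{2+\cos\alpha}{6}\,k\right]\frac{ds}{h^2}.\tag{18}$$

By Eq. (13), the term containing $k$ can be replaced by $(2\alpha+\sin\alpha)\sin\alpha/6$. The bracket becomes $2-\delta/3$. Moreover,

$$\delta=\left[2\tan(\alpha/2)-\alpha\right]\sin\alpha\ge0.\tag{19}$$

Together with Eq. (11), this proves (a). Applying (a) to every inscribed tube gives $\mathcal R\le\mathcal R_*$.

*The lower bound for an arbitrary profile*

Let $\psi$ now be the stream function of the true unit current. It satisfies $\nabla\cdot(r^{-1}\nabla\psi)=0$, so $0\le\psi\le1$ and $\psi_r\ge0$ on the wall. The axial current $\psi_r/2\pi r$ is a periodic harmonic function in the three-dimensional tube and is non-negative on the wall. It does not vanish identically, so it is positive inside. The level sets $\psi=v$, with $0<v<1$, are therefore inscribed graphs $r=u(x,v)$ with $u_v>0$.

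Define

$$e(v)=\int\frac{1+u_x^2}{u\,u_v}\,dx,\qquad \ell(v)=\int\frac{\sqrt{1+u_x^2}}{\pi u^2}\,dx,\qquad F(v)=\int\frac{dx}{\pi u^2}.$$

Then $\int_0^1e\,dv=2\pi\mathcal R$, and $F$ decreases from infinity to $\mathcal R_0$. We also have $\ell\ge\max(\mathcal R_*,F)$. The Schwarz inequality in $x$ gives $\ell^2\le-eF'/2\pi$. A second application, in $v$, gives

$$\frac1{\mathcal R}\le2\pi\int_0^1\frac{dv}{e}\le\int_{\mathcal R_0}^\infty\frac{dF}{\max(\mathcal R_*,F)^2}=\frac{2\mathcal R_*-\mathcal R_0}{\mathcal R_*^2}.\tag{20}$$

This completes the proof of (b).

*The lower bound for convex pores*

By convexity, the points where $\cos\alpha>\pi/4$ form an interval, possibly empty or unbounded. We cut the pore at the finite ends of this interval, or at the throat if it is empty. Trial functions that are constant on the cuts show that lower bounds for the pieces add.

In the central piece, Eq. (12) with $v=x$ gives $\int dx/\pi h^2\ge(\pi/4)\int ds/\pi h^2$. It remains to obtain the same factor for an outer piece.

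We reflect and rescale so that this piece is $x>0$, with $h(0)=1$. Its wall makes an angle $\beta=\pi/2-\alpha$ with the radial direction, where $0<\beta\le\beta_0$ and $\sin\beta_0=\pi/4$. Since $ds=dh+\tan(\beta/2)\,dx$,

$$\int\frac{ds}{h^2}=1+\int_0^\infty\tan\frac\beta2\;\frac{dx}{h^2}.\tag{21}$$

We introduce the oblate spheroidal coordinates of the entrance disc,

$$x=\eta\tan\theta,\qquad r=\frac{\sqrt{1-\eta^2}}{\cos\theta},\qquad 0<\theta<\frac\pi2,\quad0<\eta<1.\tag{22}$$

In them, $|\nabla\theta|^2dV=2\pi\,d\theta\,d\eta$ after integration over the azimuth. Each spheroid of constant $\theta$ meets the wall once, at $\eta=\eta_w(\theta)$, so $G(\theta)=2\pi(1-\eta_w)$.

We use trial functions that are constant for $\theta\ge\theta_1$, and let $\theta_1\to\pi/2$. By Eq. (12), the contribution $\mathcal R_{\rm out}$ of this piece satisfies

$$\pi\mathcal R_{\rm out}\ge\int_0^{\pi/2}\frac{d\theta}{2(1-\eta_w)}=\frac\pi4+\iint_{\eta'<\eta_w(\theta')}\frac{d\theta'\,d\eta'}{2(1-\eta')^2}.\tag{23}$$

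The double integral extends over the solid. We change variables to $(x,\eta')$, with $d\theta'=\eta'dx/(\eta'^2+x^2)$. At fixed $x$ we put $\eta'=\eta t$, where $(\theta,\eta)$ now denotes the wall point with abscissa $x$. Using $h^2=(1-\eta^2)/\cos^2\theta$, the double integral becomes $\int_0^\infty\omega\,dx/h^2$, with

$$\omega=\frac{1-\eta^2}{2}\int_0^1\frac{t\,dt}{(1-\eta t)^2\,[1-(1-t^2)\cos^2\theta]}.\tag{24}$$

In view of Eqs. (21) and (23), it is enough to show that, almost everywhere on the wall,

$$\omega\ge\frac\pi4\tan\frac\beta2.\tag{25}$$

The right side is at most $\sin\beta_0\tan(\beta_0/2)=1-\sqrt{1-\pi^2/16}<0.382$.

Replacing the square bracket in Eq. (24) by one gives

$$\omega\ge\frac{1-\eta^2}2\sum_{n\ge0}\frac{n+1}{n+2}\,\eta^n\ge\frac14+\frac\eta3,\tag{26}$$

because $(n+1)/(n+2)$ increases with $n$. This proves Eq. (25) if $\eta\ge2/5$, or if $\tan(\beta/2)\le1/\pi$.

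Suppose then that $\eta<2/5$ and $\tan(\beta/2)>1/\pi$. We expand the inverse of the square bracket in a geometric series and keep two more terms. In these we use $(1-\eta t)^{-2}\ge1+2\eta t$. With $q=\cos\theta$, they contribute at least

$$(1-\eta^2)\left[\frac{q^2}8\left(1+\frac{16\eta}{15}\right)+\frac{q^4}{12}\left(1+\frac{32\eta}{35}\right)\right]\ge\frac{q^2}8+\frac{q^4}{12}.\tag{27}$$

By convexity, $\beta$ does not exceed the angle between the radial direction and the chord from the rim $(x,r)=(0,1)$ to the wall point. This chord has length $\Gamma=\sec\theta-\sqrt{1-\eta^2}$. Hence

$$\frac1\pi<\tan\frac\beta2\le\frac{x}{\Gamma+h-1}=\frac{\eta\cot(\theta/2)}{1+\sqrt{1-\eta^2}}.\tag{28}$$

Since $(1+\sqrt{1-\eta^2})/\pi>3/5$ and $\tan(\theta/2)\ge1-q$, it follows that $\eta\ge3(1-q)/5$. We add the terms (27) to the bound (26) and use $q^4\ge q^2/2-1/16$:

$$\omega\ge\frac14+\frac{1-q}5+\frac{q^2}6-\frac1{192}\ge\frac9{20}-\frac3{50}-\frac1{192}>0.384.\tag{29}$$

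This proves Eq. (25) in the remaining case, and with it Eq. (9).

To see that the constants are optimal, take the hyperboloids $h^2=(1-\eta_0^2)(1+x^2/\eta_0^2)$, with $0<\eta_0<1$. For them $\theta$ is the exact potential, and $\mathcal R=1/[2(1-\eta_0)]$. Evaluating $\mathcal R_s$ gives

$$\frac{\mathcal R}{\mathcal R_s}=\frac{\pi(1+\eta_0)}{4\int_0^{\pi/2}\sqrt{\sin^2\theta+\eta_0^2\cos^2\theta}\;d\theta}.\tag{30}$$

This ratio tends to one for a slender pore, $\eta_0\to1$. It tends to $\pi/4$ for a hole in a thin membrane, $\eta_0\to0$.

*The lower bound in terms of the curvature*

If $|k|<1$, then $\kappa>-1$ and $Y>0$ everywhere. In the argument leading to Eq. (16), no one-cell is ever attached, so components never merge. Since $K$ is connected, only one component can appear. Thus almost every point of $\Omega$ has exactly one preimage under $Z$, and almost every point of $K$ has none. Being a local diffeomorphism that covers $\Omega$, the map $Z$ is a diffeomorphism onto $\Omega$.

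We may therefore take $v=s$ in Eq. (12). With $b=1+\cos\alpha\ge1$,

$$G(s)=2\pi h^2\int_0^\infty\frac{d\tau}{(\cosh\tau+\cos\alpha\sinh\tau)\,Y}=2\pi h^2\,\frac{\ln(1+k/b)}{k}.$$

The logarithmic mean exceeds the geometric mean, so

$$\frac{k}{\ln(1+k/b)}\ge\sqrt{b(b+k)}\ge b+\frac k2-\frac{k^2}{2b}.$$

Applying Eq. (13) to the term $k/2$, we obtain

$$\mathcal R\ge\int\left(1-\frac\delta4-\frac{k^2}{4b}\right)\frac{ds}{\pi h^2}.\tag{31}$$

Let $t=\tan(\alpha/2)$. Equations (13) and (19) give $\int\delta\,ds/h^2=\int t^2k\,ds/h^2$. Also, for $|t|\le1$,

$$\delta=2bt\,(t-\arctan t)\ge(2-\pi/2)\,bt^4 .$$

The Schwarz inequality then yields $\int\delta\,ds/h^2\le(2-\pi/2)^{-1}\int k^2ds/(bh^2)$. As $[(2-\pi/2)^{-1}+1]/4<1$, Eq. (31) implies (d).

## 4. Applications

*Transport through hourglass pores*

For every convex pore, Eq. (1) with the scaling law underestimates the current by less than 21.5%. No other exponent gives a bounded error. Indeed, take $D=D_0(1+h'^2)^{-\nu}$ and the double cone $h=a+p|x|$. Then $\mathcal R_D=2(1+p^2)^\nu/\pi ap$, and by Eq. (9) the ratio $\mathcal R_D/\mathcal R$ is of order $p^{2\nu-1}$ for large $p$. The Fick-Jacobs and Zwanzig approximations both fail by a factor proportional to $p$.

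For a cylinder of radius $a$ and length $l$ whose mouths steepen into flat faces, $\mathcal R_s$ tends to $l/\pi a^2+2/\pi a$. The kinetic equation thus produces by itself an access resistance $1/\pi a$ at each mouth, to be compared with Hall's value $1/4a$ [16].

*Diffusion in corrugated tubes*

In a periodic tube with volume $V$ per period, the long-time diffusion coefficient is $D_{\rm eff}=D_0L^2/V\mathcal R$. This is the variational form of the cell problem used in Ref. [7]. Equation (8) gives, for every profile,

$$\frac{D_0L^2}{V\mathcal R_*}\le D_{\rm eff}\le\frac{D_0L^2}{V\mathcal R_*}\left(2-\frac{\mathcal R_0}{\mathcal R_*}\right).\tag{32}$$

One geometric quantity therefore covers the Fick-Jacobs, narrow-escape and comb-like regimes of Ref. [7], as well as the crossovers between them. For a slowly varying profile $h(x)=h_1(\epsilon x)$, Eq. (10) bounds the relative error of the scaling law by $\epsilon^4\max|h_1h_1''|^2$.

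*Soft confinement*

Let the Boltzmann factor be $f(\mathbf y/a(x))$, where $\mathbf y$ is the transverse position in the plane and $a$ is positive, Lipschitz and periodic. We assume that $f$ is integrable, has a finite second moment and is non-increasing along each ray from the origin. It need not be isotropic. The resistance is defined by Eq. (3) with this weight. Let $\mathcal Z(x)$ be the transverse partition function and $\varrho(x)$ the equilibrium root mean square of $|\mathbf y|$. Then

$$\mathcal R\le\int\frac{\sqrt{1+2\varrho'^2}}{\mathcal Z}\,dx.\tag{33}$$

To prove this, write $f$ on the ray of azimuth $\vartheta$ as a superposition $\int\mathbf 1_{|\mathbf y|<\lambda}\,\nu_\vartheta(d\lambda)$. Dropping the azimuthal derivative in Eq. (3), we apply (a) to each hard tube of radius $\lambda a(x)$. This gives

$$\frac1{\mathcal R}\ge\mathcal Z_1\left\langle\left(\int\frac{\sqrt{1+\lambda^2a'^2}}{a^2}\,dx\right)^{-1}\right\rangle ,$$

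where $\mathcal Z_1=\mathcal Z/a^2$ and the average refers to the probability measure $\lambda^2\nu_\vartheta(d\lambda)\,d\vartheta/2\mathcal Z_1$. For this measure, $\langle\lambda^2\rangle=2\varrho^2/a^2$. Jensen's inequality, applied to the reciprocal and then to the square root, yields Eq. (33).

Hence $D=D_0(1+2\varrho'^2)^{-1/2}$, which involves only equilibrium averages, never overestimates the current. It is sharper than the Zwanzig-type coefficient $D_0/(1+\varrho'^2)$.

*Many eliminated coordinates*

Suppose that $m\ge2$ coordinates are confined to a ball of radius $h(x)$. We replace $\pi h^2$ by its volume $V_mh^m$ in Eqs. (5) and (6). Thomson's principle becomes $mV_m\mathcal R\le E=\int|\nabla\psi|^2r^{1-m}dx\,dr$. The derivation of Eq. (20) carries over, with $\ell^2\le-eF'/mV_m$.

For the upper bound, we take $\psi=e^{-md}$ and use Eq. (17) with $n=m-1$. Integrating the curvature term by parts, and using $\cosh\tau+\cos\alpha\sinh\tau\le e^\tau$ and $|\alpha|\le\pi/2$, we find

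$$E\le m^2\int\frac{ds}{h^m}\int_0^\infty e^{-m\tau}\left[1+\frac\pi4(m-1)(1-e^{-2\tau})\right]d\tau=m\left[1+\frac\pi2\,\frac{m-1}{m+2}\right]\int\frac{ds}{h^m}.$$

Applying this to every inscribed profile gives

$$\frac12\,\mathcal R_*\le\mathcal R\le\left(1+\frac\pi2\right)\mathcal R_*.\tag{34}$$

The error of the reduced description thus stays bounded however many coordinates are eliminated.

## 5. Conclusions

For the entropic barriers considered here, local equilibrium is not needed for the mesoscopic kinetic equation to predict stationary currents, entropy production and long-time diffusion within fixed limits. The scaling law is a rigorous bound for every tube of revolution. It is accurate within the optimal factor $\pi/4$ for convex pores, and within a factor of two for any profile once it is applied to the best inscribed tube. These results do not cover short-time transients or a force acting along the axis, and we do not know the optimal constant in Eq. (8).
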